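\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cG{\mathcal{G}}
\def\cD{\mathcal{D}}
\def\cO{\mathcal{O}}
\def\fR{\mathfrak{R}}
\def\bS{\mathbb{S}}
\def\bT{\mathbb{T}}
\def\Dt{\mathrm{D}_t}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[The dam-break problem for the Euler equations]{Validity and failure of Ritter's dam-break solution for the free-surface Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the large-time behaviour of an ideal liquid that is released from a reservoir into a dry channel whose width at height $z$ is proportional to $z^q$, $0\le q\le 1$. For $q\ge 1/2$, which covers parabolic and triangular channels, every dissipative solution of the three-dimensional Euler equations with finite energy converges to Ritter's self-similar solution of the shallow water equations. Dissipative solutions exist globally, and no smallness or regularity is assumed. The threshold is sharp: for every $q<1/2$ we construct a bounded, energy conserving weak solution whose discharge stays below Ritter's value. In the rectangular channel, convergence is recovered for planar potential flows of bounded height and velocity.
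\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

When a dam fails, the stored water runs into the dry channel below it. In the absence of friction, the flow obeys the free-surface Euler equations
\begin{align}
\partial_t\rho+\dv(\rho u)&=0, \label{eq:e1}\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p&=-\rho e_3. \label{eq:e2}
\end{align}
Here $\rho$ is the indicator function of the liquid, $u=(u_1,u_2,u_3)$ its velocity, and $p$ the pressure relative to the atmosphere. The equations are posed in the impermeable channel
\[
D=\RR\times\Sigma\ni(x,y,z),\qquad \Sigma=\{(y,z): z>0,\ |y|<bz^q\},
\]
with $b>0$ and $0\le q\le1$. The section is rectangular for $q=0$, parabolic for $q=1/2$, and triangular for $q=1$. Gravity and the depth of the reservoir are scaled to one. The state before the failure is thus $\rho_*=1_{\{x<0,\,z<1\}}$, $u=0$, and the energy relative to it is
\[
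E(\rho,u)=\int_D \tfrac12\rho|u|^2+(z-1)(\rho-\rho_*).
\]

In hydraulics, \eqref{eq:e1}--\eqref{eq:e2} is replaced by the Saint-Venant equations
\begin{equation}\label{eq:sv}
h_t+Uh_x+\beta hU_x=0,\qquad U_t+UU_x+h_x=0,\qquad \beta=\frac1{1+q},
\end{equation}
for the water level $h(t,x)$ and the mean velocity $U(t,x)$. Their solution for the dam-break data goes back to Ritter \cite{Ritter}. It depends only on $\xi=x/t$ and reads
\begin{equation}\label{eq:ritter}
h_R(\xi)=\Big(\frac{\xi_+-\xi}{\xi_+-\xi_-}\Big)^2,\qquad U_R(\xi)=\kappa(\xi-\xi_-),\qquad \xi_-\le\xi\le\xi_+,
\end{equation}
where $\xi_-=-\sqrt\beta$, $\xi_+=2/\sqrt\beta$ and $\kappa=2/(2+\beta)$. Both functions are continued by constants. For the volume that has passed the dam, this predicts the discharge law
\begin{equation}\label{eq:law}
\lim_{t\to\infty}\frac1t\int_{\{x>0\}}\rho(t)=Q_R:=2b\,\beta^{3/2}\kappa^{3+2q}.
\end{equation}
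In a rectangular channel, $Q_R$ is the familiar $8/27$ per unit width.

The derivation of \eqref{eq:sv} presupposes a slowly varying, hydrostatic flow, whereas a collapsing wall of water is neither. One expects nevertheless that \eqref{eq:ritter} describes the solutions of \eqref{eq:e1}--\eqref{eq:e2} at large times. This is the question considered here.

\subsection*{Scope and summary of main results.}

We work with dissipative solutions, which are defined in Section~\ref{sec:2}. They include classical solutions and weak solutions with non-increasing energy, and they allow for overturning, splashing, spray and turbulence. Apart from integrability, two conditions are imposed.
\begin{itemize}
\item[(A1)] The initial state differs from $(\rho_*,0)$ by a finite energy, and the energy never exceeds its initial value.
\item[(A2)] There is a constant $M\ge0$ such that $p\ge-M\rho$ at heights $z>M$.
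\end{itemize}
Condition (A2) holds if the liquid stays below some height, and also if its absolute pressure is non-negative. The distance from Ritter's solution is measured by
\begin{equation}\label{eq:dist}
\cD(t)=\frac1t\int_D \tfrac12\rho\,|u_1-U_R|^2+|z-h_R|\,\big|\rho-1_{\{z<h_R\}}\big|,
\end{equation}
with $h_R$ and $U_R$ evaluated at $x/t$. We prove the following results.
\begin{itemize}
\item Dissipative solutions exist for all times and for all data of finite energy, including $(\rho_*,0)$ itself (Theorem~\ref{thm:ex}).
\item If $q\ge1/2$, then every dissipative solution satisfies \eqref{eq:law} and
\[
\cD(t)\le C\,t^{-\frac{2q-1}{2q+3}}\quad (t\ge1),\qquad \int_1^\infty\cD(t)\,\frac{dt}t<\infty
\]
(Theorem~\ref{thm:main}).
\item If $q<1/2$, then there is a bounded, energy conserving weak solution that violates \eqref{eq:law} (Theorem~\ref{thm:sharp}).
\item If $q=0$, then every global planar potential flow whose surface is a graph, and whose height and velocity are bounded, satisfies \eqref{eq:law} and $\cD(t)\le Ct^{-1/2}$ (Theorem~\ref{thm:pot}).
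\end{itemize}
Hence Ritter's solution attracts all flows of finite energy if and only if $q\ge1/2$.

\subsection*{Main tools.}

We extend a smooth rarefaction wave of \eqref{eq:sv} to an approximate solution of \eqref{eq:e1}--\eqref{eq:e2} and estimate the relative energy. The wave stretches the liquid along the channel at the rate $\kappa/t$. By incompressibility, it compresses the liquid vertically at the rate $\beta\kappa/t$. The energy of vertical fluctuations can therefore grow like $t^\sigma$, where
\[
\sigma=2\beta\kappa=\frac4{3+2q}.
\]
The wave itself carries kinetic energy of order $t$, and $\sigma=1$ corresponds to $q=1/2$.

To reach the exponent $\sigma$ exactly, we cut off the transverse velocity and smooth the wave without increasing the compression. For $\sigma>1$, we realize the growth by a narrow turbulent fountain along the centre of the channel. For potential flows, it is excluded by a localized virial identity.

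\subsection*{Review of related work}

Ritter's solution and its variants are classical; see \cite{Stoker} for an account and \cite{SuBarnes} for parabolic and triangular channels. Its accuracy has been examined by simulation and by comparison with experiments \cite{CastroChanson,DutykhMitsotakis}, and the initial stage of the Euler flow by formal asymptotics \cite{KorobkinYilmaz}. We know of no earlier theorem that relates it to the Euler equations.

The shallow water approximation has been justified for irrotational flows in \cite{AlvarezLannes,Iguchi} and for flows with vorticity in \cite{CastroLannes}; see the survey \cite{Lannes} and the recent existence result \cite{FradinMelinand}. These works concern smooth solutions whose depth is bounded away from zero. For vanishing depth, there are a priori estimates for water waves \cite{Poyferre} and a local theory for the reduced models \cite{LannesMetivier}. After rescaling $t$ and $x$, the limit $t\to\infty$ becomes a shallow water limit with discontinuous data and a dry bed, which none of these results covers.

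The relative energy method is due to Dafermos \cite{Dafermos} and DiPerna \cite{DiPerna}. The results closest to ours are those on the uniqueness and stability of rarefaction waves in multi-dimensional gas dynamics \cite{ChenChen,FeireislKreml}. A gas is not compressed transversally by such a wave, so that no threshold appears there. As in \cite{EggerGiesselmann,LattanzioTzavaras}, we treat a solution of the reduced model as a solution of the full one up to a residual. Transverse correctors for thin channels were used in \cite{BellaFeireislNovotny}, and the smoothing of the wave by Burgers' equation is taken from \cite{MatsumuraNishihara}.

Our solution concept combines the Reynolds defect of \cite{BreitFeireislHofmanova} with the constraint $\rho\le1$ of \cite{LionsMasmoudi}. Global virial identities for water waves are found in \cite{AlazardZuily,BenjaminOlver}. The counterexample relies on convex integration \cite{DeLellisSzekelyhidi}, applied to an essentially self-similar subsolution as in \cite{Szekelyhidi}.

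\subsection*{Outline of the manuscript.}

Section~\ref{sec:2} contains the solution concept and a relative energy inequality. We apply it to general flows in Section~\ref{sec:3} and to potential flows in Section~\ref{sec:4}. The counterexample is constructed in Section~\ref{sec:5}. Existence of dissipative solutions is proved in the appendix.

\section{A relative energy inequality}\label{sec:2}

\subsection{Notation and solution concept}

We write $\nabla_\perp$ and $\dv_\perp$ for derivatives in $(y,z)$. A vector field is called \emph{tangent} if its normal component vanishes almost everywhere on the bed. With $\alpha=1-\beta=q\beta\le\beta$, the field
\[
V_0=(\alpha y,\beta z)=\nabla_\perp\Gamma,\qquad \Gamma=\tfrac12(\alpha y^2+\beta z^2),
\]
is tangent and satisfies $\dv_\perp V_0=1$. The area of $\Sigma\cap\{z<h\}$ is $A(h)=2b\beta h^{1+q}$. We put $A_R=A(h_R)$ and $c_R=\sqrt{\beta h_R}$, and note that
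\begin{equation}\label{eq:fan}
U_R-\xi=c_R,\qquad U_R'=\kappa,\qquad h_R'=-\kappa c_R\qquad\text{on }(\xi_-,\xi_+).
\end{equation}
Conservation of mass gives $\int_\xi^\infty A_R=A_R(U_R-\xi)$. In particular, $\int_0^\infty A_R=Q_R$.

A state with $0\le\rho\le1$ has \emph{finite energy} if
\[
N(\rho,u):=\int_D\tfrac12\rho|u|^2+\int_{\{x<0\}}|z-1|\,|\rho-\rho_*|+\int_{\{x>0\}}(1+z)\rho<\infty .
\]
In that case $E=N-2\int_{\{x>0\}}\rho$, and $\int_{\{x>-k\}}\rho\le C(k+N)$ for $k\ge1$. Statements about individual times and limits in time are understood up to a null set.

\begin{definition}\label{def:sol}
Let $(\rho_0,u_0)$ have finite energy. A \emph{dissipative solution} consists of functions $0\le\rho\le1$ and $u$, a Radon measure $p$ on $[0,\infty)\times\overline D$, and a weakly-$*$ measurable family $\fR(t)$ of symmetric, positive semi-definite matrix measures on $\overline D$ with the following properties.
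\begin{enumerate}
\item The function $N(\rho,u)+\int\tr\fR$ is bounded on bounded time intervals, and $|p|(\{t\le L,\ z\le L,\ x\ge-k\})\le C_Lk$ for all $L,k\ge1$.
\item For all smooth $\theta$ and all smooth tangent $\varphi$ with compact support in $[0,\infty)\times\RR^3$,
\begin{gather*}
\int_0^\infty\!\!\!\int \rho(\partial_t\theta+u\cdot\nabla\theta)=-\int\rho_0\theta(0),\\
\int_0^\infty\!\!\!\int \rho u\cdot\partial_t\varphi+(\rho u\otimes u+\fR):\nabla\varphi+p\dv\varphi-\rho\varphi_3=-\int\rho_0u_0\cdot\varphi(0).
\end{gather*}
\item The inequality $E(\rho,u)+\frac12\int\tr\fR\le E(\rho_0,u_0)$ holds for $t>0$, and (A2) is satisfied.
\end{enumerate}
We speak of a \emph{weak solution} if $\fR=0$, $\rho$ is an indicator function, and $p$ is a function that vanishes where $\rho=0$.
\end{definition}

The following result is proved in Appendix~\ref{sec:app}.

\begin{theorem}\label{thm:ex}
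For every $0\le q\le1$ and all data of finite energy, there is a dissipative solution with $p\ge0$.
\end{theorem}

\subsection{A smooth rarefaction wave}

For a parameter $\ell\ge2$, let $\lambda$ solve
\[
\lambda_t+\lambda\lambda_x=0,\qquad \lambda(0,x)=\lambda_0(x):=\xi_-+\frac{\xi_+-\xi_-}{1+e^{-x/\ell}} .
\]
By \eqref{eq:fan}, the functions $h=h_R(\lambda)\in(0,1)$ and $U=U_R(\lambda)$ form a smooth solution of \eqref{eq:sv}.

\begin{lemma}\label{lem:wave}
We have $\lambda_x>0$ and
\begin{equation}\label{eq:strain}
\lambda_x+\tfrac\ell2|\lambda_{xx}|\le\frac1{1+t}.
\end{equation}
The norms of $U_{xx}$, $U_{xt}$ and $U_x^2$ in $L^1(\RR)$ and $L^2(\RR)$ are at most $C/(1+t)$. Moreover,
\[
\|U_x\|_{L^1}+\|U-U_R(\cdot/t)\|_{L^1}+\|h-h_R(\cdot/t)\|_{L^1}\le C .
\]
\end{lemma}

\begin{proof}
Let $x=s+t\lambda_0(s)$ and $\mu=\lambda_0'(s)>0$. Then
\[
\lambda_x=\frac{\mu}{1+t\mu},\qquad \lambda_{xx}=\frac{\lambda_0''(s)}{(1+t\mu)^3}.
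\]
Since $\xi_+-\xi_-\le4$, we have $\mu\le1/\ell\le1/2$. Together with $|\lambda_0''|\le\mu/\ell$, this gives
\[
\tfrac\ell2|\lambda_{xx}|\le\frac1{2(1+t)(1+t\mu)}\le\frac{1-\mu}{(1+t)(1+t\mu)}=\frac1{1+t}-\lambda_x .
\]
The function $\lambda_x$ is unimodal in $x$, so $\|\lambda_{xx}\|_{L^1}=2\max\lambda_x\le 2/(1+t)$. The bounds on the derivatives of $U$ follow from $\|\lambda_x\|_{L^1}\le4$, $U_x=\kappa\lambda_x$ and $U_{xt}=-\kappa(\lambda_x^2+\lambda\lambda_{xx})$. Finally, the inverse function of $\lambda(t,\cdot)$ is $\xi\mapsto t\xi+\lambda_0^{-1}(\xi)$. The $L^1$ distance between $\lambda(t,\cdot)$ and $x/t$, truncated to $[\xi_-,\xi_+]$, is therefore the constant $\int_{\xi_-}^{\xi_+}|\lambda_0^{-1}|$.
\end{proof}

\subsection{The relative energy}

Let $V(y,z)=(V_2,V_3)$ be a smooth tangent field with compact support in $\overline\Sigma$. We define the comparison flow by
\[
\bar u=(U,-U_xV),\qquad \zeta=z-h,\qquad \bar\rho=1_{\{\zeta<0\}},\qquad \bar p=(h-z)_+,
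\]
and write $w=u-\bar u$ and $\Dt=\partial_t+\bar u\cdot\nabla$. From \eqref{eq:sv} we obtain
\begin{equation}\label{eq:ident}
\dv\bar u=U_x(1-\dv_\perp V),\qquad \Dt\zeta=U_x(\beta h-V_3).
\end{equation}
By Lemma~\ref{lem:wave}, the residual in the momentum equation,
\[
r:=\Dt\bar u+h_xe_1=\big(0,\,-(U_{xt}+UU_{xx})V+U_x^2(V\cdot\nabla_\perp)V\big),
\]
satisfies
\begin{equation}\label{eq:res}
\|r\|_{L^1(D)}+\|r\|_{L^2(D)}\le \frac C{1+t}.
\end{equation}
The relative energy, and the part of it that corresponds to \eqref{eq:dist}, are
\[
\cH=\int\tfrac12\rho|w|^2+\tfrac12\tr\fR+\zeta(\rho-\bar\rho),\qquad
\cG=\int\tfrac12\rho w_1^2+\zeta(\rho-\bar\rho).
\]
As $0\le\rho\le1$, we have $\zeta(\rho-\bar\rho)=|\zeta|\,|\rho-\bar\rho|$ and hence $0\le\cG\le\cH$. The value $\cH(0)$ is computed from the data, with $\fR=0$.

\begin{lemma}\label{lem:rel}
Every dissipative solution satisfies
\begin{equation}\label{eq:rel}
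\cH(t)\le\cH(0)+\int_0^t\!\!\int\Big[-(\rho w\otimes w+\fR):\nabla\bar u+(\rho-\bar\rho)\Dt\zeta-(p-\bar p)\dv\bar u-\rho w\cdot r\Big].
\end{equation}
\end{lemma}

\begin{proof}
With $\Theta=\frac12|\bar u|^2+1-h$, we can write
\[
\cH=\Big(E+\tfrac12\int\tr\fR\Big)+\int(\rho\Theta-\rho u\cdot\bar u)+\int\big(\bar p-(1-z)\rho_*\big).
\]
The first term does not exceed its initial value.

On bounded time intervals, $\Theta$, $\bar u$ and their first derivatives are bounded by a multiple of $\min(1,e^{x/\ell})$. By Definition~\ref{def:sol}, this weight is integrable against $\rho$, $\rho|u|^2$ and $\fR$, and at bounded heights also against $|p|$. Hence $\Theta$ is an admissible test function. So is $\bar u$, once its first component is replaced by $\chi(z/L)U$ with a non-increasing cut-off function $\chi$. We let $L\to\infty$. In the pressure term this is justified by monotone convergence, because $U_x>0$ and $p+M\rho\ge0$ for $z>M$. The increment of the second term is thus the space-time integral of
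\begin{align*}
&-\rho w\cdot(\partial_t\bar u+u\cdot\nabla\bar u)-\fR:\nabla\bar u-p\dv\bar u+\rho(\bar u_3-h_t-u_1h_x)\\
&\qquad=-(\rho w\otimes w+\fR):\nabla\bar u-\rho w\cdot r-p\dv\bar u+\rho\,\Dt\zeta .
\end{align*}
Since $\int\dv(\bar p\bar u)=0$ and $\Dt\bar p=-\bar\rho\,\Dt\zeta$, the time derivative of the third term equals $\int(\bar p\dv\bar u-\bar\rho\,\Dt\zeta)$. Adding the three contributions gives \eqref{eq:rel}.
\end{proof}

\subsection{Comparison with Ritter's solution}

\begin{lemma}\label{lem:comp}
We have $\cH(0)\le C(1+N(\rho_0,u_0))$ and $t\,\cD(t)\le C(1+\cG(t))$. Furthermore, the discharge law \eqref{eq:law} holds whenever $T^{-2}\int_0^Tt\,\cD(t)\,dt\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
For fixed $(t,x)$ and $0\le H\le1$, let $e(H)=\int_\Sigma(z-H)(\rho-1_{\{z<H\}})$. Then $\int_\Sigma\rho\le A(2)+e(H)$ and $e'(H)=A(H)-\int_\Sigma\rho$. It follows that
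\[
e(H_1)\le 2e(H_2)+C|H_1-H_2|\qquad\text{for }0\le H_1,H_2\le1 .
\]
Together with the $L^1$ bounds of Lemma~\ref{lem:wave}, these inequalities give the first two claims.

Let $\rho_R=1_{\{z<h_R\}}$ and $0<\eps\le1$. We split the domain at $|z-h_R|=\eps$ and use Young's inequality to obtain
\[
\int_{\{|x|<T\}}|\rho u_1-\rho_RU_R|\le C\big(\eps T+\eps^{-1}t\,\cD(t)\big).
\]
The same splitting yields $\int_{\{x>-T\}}|\rho_0-\rho_*|=O(\sqrt T)$. Let $\theta$ be smooth, with $\theta=0$ on $(-\infty,-1]$ and $\theta=1$ on $[1,\infty)$. Testing the continuity equations for $\rho$ and $A_R$ with $\theta(x/T)$ gives
\[
\frac1T\int(\rho-\rho_R)(T)\,\theta(\tfrac xT)=o(1)+\frac1{T^2}\int_0^T\!\!\int(\rho u_1-\rho_RU_R)\,\theta'(\tfrac xT).
\]
The right-hand side tends to zero, since $\eps$ is arbitrary. Thus $T^{-1}\int\rho(T)\theta(x/T)\to\int A_R\theta$. Approximating $1_{(0,\infty)}$ from above and below by such $\theta$ proves \eqref{eq:law}.
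\end{proof}

\section{Convergence of dissipative solutions}\label{sec:3}

We now choose $V$ and $\ell$ and estimate the terms in \eqref{eq:rel} in turn.

\subsection{The transverse field}

Fix a smooth non-increasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $Z\ge\max(M,2)$, let $\Gamma_Z$ be the maximum of $\Gamma$ on $\overline\Sigma\cap\{z\le Z\}$, and put
\begin{equation}\label{eq:V}
V=\chi(\Gamma/\Gamma_Z)\,V_0 .
\end{equation}
This field is tangent, agrees with $V_0$ for $z\le Z$, and has $V_3\ge0$. Its gradient is the symmetric matrix $\chi\diag(\alpha,\beta)+\Gamma_Z^{-1}\chi'\,V_0\otimes V_0$. Since $\chi'\le0$ and $|V_0|^2\le2\Gamma$, we get
\begin{equation}\label{eq:Vb}
\nabla_\perp V\le\beta\,\mathrm{Id},\qquad 0\le1-\dv_\perp V\le C_0,
\end{equation}
with $C_0$ independent of $Z$.

\subsection{Estimates for the source terms}

\subsection*{Gravity and pressure}
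For $z\le Z$, the identities \eqref{eq:ident} give $\dv\bar u=0$ and
\[
(\rho-\bar\rho)\Dt\zeta=-\beta U_x\,\zeta(\rho-\bar\rho)\le0 .
\]
For $z>Z$ we have $\bar\rho=\bar p=0$, $\Dt\zeta\le U_x$ and $0\le\dv\bar u\le C_0U_x$. By (A2), the two terms together are then bounded by
\[
(1+MC_0)U_x\rho\le\frac{1+MC_0}{(Z-1)(1+t)}\,\zeta\rho .
\]
We fix $Z$ so large that $1+MC_0\le\frac\sigma2(Z-1)$ and arrive at the following bound.

\begin{lemma}\label{lem:grav}
In the sense of measures,
\[
(\rho-\bar\rho)\Dt\zeta-(p-\bar p)\dv\bar u\le\frac{\sigma}{2(1+t)}\,\zeta(\rho-\bar\rho).
\]
\end{lemma}

\subsection*{Convection}
Let $\bT$ be a symmetric positive semi-definite $3\times3$ matrix with transverse block $\bT_\perp$. Then $|(\bT_{12},\bT_{13})|\le\frac12\tr\bT$, and \eqref{eq:Vb} implies
\begin{align*}
-\bT:\nabla\bar u&=-U_x\bT_{11}+U_{xx}V\cdot(\bT_{12},\bT_{13})+U_x\nabla_\perp V:\bT_\perp\\
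&\le\beta U_x\tr\bT_\perp+\tfrac12|V|\,|U_{xx}|\tr\bT .
\end{align*}
We fix $\ell=\max(2,2\|V\|_{L^\infty}/\beta)$. The last line is then at most
\[
\beta\kappa\Big[\big(\lambda_x+\tfrac\ell4|\lambda_{xx}|\big)\tr\bT_\perp+\tfrac\ell4|\lambda_{xx}|\,\bT_{11}\Big],
\]
and \eqref{eq:strain} leads to the second bound.

\begin{lemma}\label{lem:conv}
For every symmetric positive semi-definite matrix $\bT$,
\[
-\bT:\nabla\bar u\le\frac{\sigma}{2(1+t)}\big(\tr\bT-\tfrac12\bT_{11}\big).
\]
\end{lemma}

\subsection{Convergence estimate}

\begin{theorem}\label{thm:main}
Let $1/2\le q\le1$, so that $\sigma=4/(3+2q)\le1$. Then every dissipative solution satisfies the discharge law \eqref{eq:law}, and
\[
\cD(t)\le Ct^{\sigma-1}\quad\text{for }t\ge1,\qquad \int_1^\infty t^{-\sigma}\cD(t)\,dt\le C .
\]
The constant $C$ depends only on $q$, $b$, $M$ and $N(\rho_0,u_0)$.
\end{theorem}

\begin{proof}
We insert Lemmas~\ref{lem:grav} and \ref{lem:conv} into \eqref{eq:rel} and bound the residual by \eqref{eq:res} and the Cauchy--Schwarz inequality. This yields
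\[
\cH(t)\le F(t):=\cH(0)+1+\int_0^t\frac{\sigma\cH-\frac\sigma2\cG+C_1\sqrt{\cH}}{1+s}\,ds .
\]
Here $F\ge1$ and $(1+t)F'\le\sigma F-\frac\sigma2\cG+C_1\sqrt F$. Consequently $(1+t)^{-\sigma/2}(\sqrt F+C_1/\sigma)$ is non-increasing, and $\cH\le F\le C(1+t)^\sigma$. Using the differential inequality once more, we find
\[
\frac{d}{dt}\frac{F}{(1+t)^\sigma}\le-\frac{\sigma\,\cG}{2(1+t)^{1+\sigma}}+\frac{C}{(1+t)^{1+\sigma/2}} .
\]
Hence $\int_0^\infty(1+t)^{-1-\sigma}\cG\,dt\le C$. Since $\sigma\le1$, dominated convergence gives $T^{-2}\int_0^T\cG\,dt\to0$. All assertions now follow from Lemma~\ref{lem:comp}.
\end{proof}

\begin{remark}
In the triangular channel the rate is $\cD(t)\le Ct^{-1/5}$. In the parabolic channel, the integral bound shows that $\rho(Tt,Tx,y,z)$ converges to $1_{\{z<h_R(x/t)\}}$ in $L^1_{\mathrm{loc}}$ of space-time as $T\to\infty$. Uniqueness of dissipative solutions is neither claimed nor needed.
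\end{remark}

\section{Potential flow in the rectangular channel}\label{sec:4}

For $q=0$ we have $\sigma=4/3$, and the preceding argument gives no convergence. We show that the absence of vorticity closes this gap, under the following assumption.
\begin{itemize}
\item[(A3)] For $t\ge t_0$, the solution is a classical planar potential flow. That is, $\fR=0$, the liquid occupies $\{x<X(t),\ 0<z<\eta(t,x)\}$, $u=\nabla\phi(t,x,z)$, and
\[
\phi_t+\tfrac12|u|^2+p+z=1
\]
in the liquid, with $p=0$ on and above the surface. The front $X$ is $C^1$ or identically $+\infty$. Behind it, $\eta>0$ is $C^1$ and $\phi$ is $C^2$ up to the bed and the surface. The function $\eta$ extends continuously by zero beyond the front, and $p$ vanishes there. Finally, $\eta$ and $u$ are uniformly bounded.
\end{itemize}
No uniform bounds on derivatives of $\eta$ or $u$ are required. In this section, integrals are taken per unit width, $\ell=2$, and $d=\eta-h$. Constants may depend on the solution.

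\subsection{A lower bound for the pressure}

\begin{lemma}\label{lem:virial}
Let $q=0$ and let (A3) hold. Then, for $t\ge t_0$,
\[
\int_{t_0}^t\!\int_\RR U_x\Big(\int_0^\eta p\,dz-\frac{h^2}2-hd\Big)\ge\int_{t_0}^t\!\int_\RR U_x\Big(\frac12\int_0^\eta u_3^2\,dz-\frac32d^2\Big)-C\sqrt{1+t}.
\]
\end{lemma}

\begin{proof}
Let $\phi_b$, $u_b$, $p_b$ be the values of $\phi$, $u_1$, $p$ on the bed. Put $W=\int_0^\eta u_3\,dz$, so that $\psi=\phi_b+W$ is the potential on the surface. The vertical momentum equation gives $W_t+\partial_x\int_0^\eta u_1u_3\,dz=p_b-\eta$. Adding Bernoulli's law on the bed, we obtain
\[
\psi_t=1-\eta-\tfrac12u_b^2-\partial_x\int_0^\eta u_1u_3\,dz,\qquad \psi_x=u_b+W_x .
\]
Let $L=\sqrt{1+t}$ and $\la f\ra(x)=L^{-1}\int_{x-L}^xf$. As $u$ and $\eta$ are bounded, $|\psi(x)-\psi(x')|\le C(1+|x-x'|)$. Hence $\vartheta=\phi-\la\psi\ra$ satisfies $|\vartheta|\le CL$ in the liquid. Since $L'=1/(2L)$, we also have
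\[
\partial_t\la\psi\ra=1-\la\eta\ra-\tfrac12\la u_b^2\ra+O(L^{-1}),\qquad \partial_x\la\psi\ra=\la u_b\ra+O(L^{-1}).
\]
Bernoulli's law and $\la u_b^2\ra\ge\la u_b\ra^2$ now imply
\begin{align*}
(\partial_t+u\cdot\nabla)\vartheta&=\tfrac12|u|^2-u_1\la u_b\ra+\tfrac12\la u_b^2\ra-p-z+\la\eta\ra+O(L^{-1})\\
&\ge\tfrac12u_3^2-p-z+\la\eta\ra-CL^{-1}.
\end{align*}
We test the continuity equation with $U_x\vartheta$. The front does not contribute, because $\eta$ vanishes there while $u$ and $\vartheta$ stay bounded. By Lemma~\ref{lem:wave},
\[
\Big|\int\rho\,U_x\vartheta\Big|\le CL,\qquad \Big|\int\rho\,\vartheta\,(U_{xt}+u_1U_{xx})\Big|\le CL^{-1}.
\]
Therefore
\[
\int_{t_0}^t\!\int_\RR U_x\int_0^\eta p\,dz\ge\int_{t_0}^t\!\int_\RR U_x\Big(\frac12\int_0^\eta u_3^2\,dz+\eta\la\eta\ra-\frac{\eta^2}2\Big)-C\sqrt{1+t}.
\]
Using $d\la d\ra\ge-\frac12d^2-\frac12\la d^2\ra$, we find
\[
\eta\la\eta\ra-\frac{\eta^2}2-\frac{h^2}2-hd\ge-\frac32d^2+\eta(\la h\ra-h)+h(\la d\ra-d)-\frac12(\la d^2\ra-d^2).
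\]
We have $|\la h\ra-h|\le L\|h_x\|_{L^\infty}\le CL^{-1}$. For $g\in\{U_x,hU_x\}$ and bounded $f$, we also have $|\int g(\la f\ra-f)|\le L\|g_x\|_{L^1}\|f\|_{L^\infty}\le CL^{-1}$. The last three terms thus contribute $O(L^{-1})$ when integrated against $U_x$, which completes the proof.
\end{proof}

\subsection{Convergence estimate}

\begin{theorem}\label{thm:pot}
Let $q=0$. Every dissipative solution that satisfies (A3) obeys the discharge law \eqref{eq:law}, and $\cD(t)\le Ct^{-1/2}$ for $t\ge1$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:rel} with $\frac47$ times the field \eqref{eq:V}, where $Z>\max(1,\sup\eta)$. For $z\le Z$ we then have
\[
\bar u=(U,0,-\tfrac47zU_x),\qquad \dv\bar u=\tfrac37U_x,\qquad \Dt\zeta=U_x\big(\tfrac37h-\tfrac47\zeta\big).
\]
The interval $[0,t_0]$ contributes a constant to \eqref{eq:rel}. For $t\ge t_0$, the terms that contain $r$ or $U_{xx}$ are $O(1/(1+t))$, because $w$ is bounded. After dropping $-U_x\rho w_1^2\le0$, the remaining terms are
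\[
\int_\RR U_x\Big[\frac47\int_0^\eta w_3^2\,dz-\frac27d^2-\frac37\Big(\int_0^\eta p\,dz-\frac{h^2}2-hd\Big)\Big].
\]
We use Lemma~\ref{lem:virial}, the relation $u_3^2=w_3^2+O(1/(1+t))$, and $U_x\le\frac2{3(1+t)}$. This gives
\[
\cH(t)\le C\sqrt{1+t}+\frac5{14}\int_{t_0}^t\!\int_\RR U_x\Big(\int_0^\eta w_3^2\,dz+d^2\Big)\le C\sqrt{1+t}+\frac{10}{21}\int_{t_0}^t\frac{\cH(s)}{1+s}\,ds .
\]
Since $10/21<1/2$, Gronwall's lemma yields $\cH(t)\le C\sqrt{1+t}$, and Lemma~\ref{lem:comp} applies.
\end{proof}

\begin{remark}
Unlike our other results, Theorem~\ref{thm:pot} is conditional: we do not prove that flows satisfying (A3) exist. The next section shows that bounds on the height and the velocity alone do not suffice.
\end{remark}

\section{Sharpness of the threshold}\label{sec:5}

In this section $0\le q<1/2$, or equivalently $\kappa>1/(2\beta)$. We perturb Ritter's wave, find a stress tensor that sustains the perturbed flow, and realize this tensor by oscillations of the velocity. The symbols $h$, $U$ and $\bar u$ now refer to the perturbed flow, and primes denote derivatives in $\xi=x/t$.

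\subsection{A perturbed profile}

Any function $\Psi(\xi)$ with $\Psi''>0$ defines an area, a velocity and an axial force by
\[
a=\Psi'',\qquad U=\xi-\Psi'/\Psi'',\qquad \Pi=2\Psi-(\Psi')^2/\Psi''.
\]
Differentiation shows that they satisfy the balances of mass and momentum
\begin{equation}\label{eq:bal}
(U-\xi)a'+aU'=0,\qquad a(U-\xi)U'+\Pi'=0 .
\end{equation}
Let $I(h)=\int_\Sigma(h-z)_+$. The function $\Psi_R(\xi)=\int_\xi^\infty(s-\xi)A_R(s)\,ds$ yields $a=A_R$, $U=U_R$ and $\Pi=I(h_R)$ on $(-\infty,\xi_+)$.

Let $\theta\in C_c^\infty(\xi_-,\xi_+)$ rise monotonically from $0$ to $1$, equal $1$ on an interval $[\xi_1,\xi_2]$ with $\xi_1<0<\xi_2$, and return monotonically to $0$. Put $j=2\theta'A_Rc_R^2=j_+-j_-$. Since $\int j_-\le2(A_Rc_R^2)(\xi_2)$, we can fix the rising part and then take $\xi_2$ so close to $\xi_+$ that
\begin{equation}\label{eq:gain}
\gamma:=\Big(\kappa-\frac1{2\beta}\Big)\int j_+-(1+\kappa)\int j_->0 .
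\end{equation}
Fix an interval $J=[\xi_0,\xi_3]\subset(-\infty,\xi_+)$ whose interior contains $\xi_-$ and the support of $\theta$. For small $\delta>0$, let
\[
\Psi=\Psi_R+\delta\psi+\psi_\delta,\qquad \psi=\theta\Psi_R'=-\theta A_Rc_R .
\]
The term $\psi_\delta$ comes from mollifying $\Psi_R\in C^2$ in a small neighbourhood of $\xi_-$. It is chosen so that $\Psi$ is smooth on $(-\infty,\xi_+)$ and $\|\psi_\delta\|_{C^2}\le\delta^2$. Outside $J$ the profile is unchanged, and
\begin{equation}\label{eq:less}
\int_0^{\xi_+} a=-\Psi'(0)=Q_R-\delta A_R(0).
\end{equation}
Let $P(A(H))=\int_{\Sigma\cap\{z<H\}}(z-1)$ be the potential energy of a section with flat surface. The energy of the profile at time $t$ is $t\,e(\Psi)$, where
\[
e(\Psi)=\int_{-\infty}^{\xi_+}\tfrac12aU^2+P(a)-P(A(1))1_{\{\xi<0\}}\,d\xi .
\]

\begin{lemma}\label{lem:prof}
We have $\Pi=I(A^{-1}(a))-\delta j+O(\delta^2)$ uniformly on $J$, and
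\[
e(\Psi)=-\delta\kappa\int j+O(\delta^2).
\]
\end{lemma}

\begin{proof}
The derivative of $I\circ A^{-1}$ at $A_R$ is $\beta h_R=c_R^2$, and the first variation of $\Pi$ is $2\psi+2c_R\psi'+c_R^2\psi''$. The first claim thus follows from $2(\psi+c_R\psi')=-j$.

Ritter's solution is Lipschitz continuous for $t>0$, and its energy flux $A_RU_R(\frac12U_R^2+h_R-1)$ vanishes outside $(\xi_-,\xi_+)$. It therefore conserves energy, so $e(\Psi_R)=0$. The variations of $a$ and $aU$ are $\psi''$ and $(\xi\psi'-2\psi)'$, and $dP/da=h_R-1$ at $a=A_R$. Integration by parts and \eqref{eq:fan} show that the first variation of $e$ is
\[
\int\big(h_R-1-\tfrac12U_R^2\big)\psi''+U_R(\xi\psi'-2\psi)'=2\kappa\int(c_R\psi'+\psi)=-\kappa\int j .\qedhere
\]
\end{proof}

\subsection{The fountain}

Where $j>0$, the axial force has to be smaller than the hydrostatic one. We achieve this by lifting some liquid above the centre of the channel.

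Let $h_0=\frac12\min_Jh_R$ and $0<\eps<\min(1,bh_0^q)$. Let $k(y)$ be smooth and even, supported in $[-\eps,\eps]$, and strictly decreasing on $[0,\eps]$, with $\int k=1$ and $k\le C/\eps$. Define smooth functions $B$, $h$, $\nu$, $\eta$ by
\[
B=\delta j_+/c_R^2,\qquad A(h)=a-B,\qquad \nu=\Pi-I(h),\qquad \eta(\xi,y)=h+Bk(y).
\]
By Lemma~\ref{lem:prof}, $\nu=\delta j_-+O(\delta^2)$. Both $B$ and $\nu$ vanish outside $J$. The section $S(\xi)=\Sigma\cap\{z<\eta\}$ has area $a$, and the liquid will occupy the region
\[
\Omega=\{(t,x,y,z):\ t>0,\ x/t<\xi_+,\ (y,z)\in S(x/t)\}.
\]
Choose a smooth $\pi(z)\ge0$ with support in $(0,h_0)$ and $\int_\Sigma\pi=1$. The leading part of the stress is
\[
\bS^0=\diag\big((h-z)_++\nu\pi(z),\ \ (h-z)_++Bk(bz^q),\ \ \eta-z\big).
\]

The horizontal slices of $S(\xi)$ are intervals $|y|<Y(\xi,z)$. We call a transverse tensor $\diag(T_2,T_3)$ \emph{admissible} if $T_3=0$ on the free surface and $T_2=T_3$ at both ends of almost every slice. Its traction then vanishes on the free surface and is normal to the bed. Hence no boundary terms arise when it is integrated by parts, along horizontal and vertical lines, against a tangent field. The transverse block of $\bS^0$ is admissible, since $|y|=bz^q$ on the banks, and its divergence is $(0,-1)$.

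Let $m(\bS)=\frac12(\tr\bS-3\lambda_{\min}(\bS))$. This is the least value of $\frac12\tr\fR$ among all decompositions $\bS=p\,\mathrm{Id}+\fR$ with $\fR\ge0$. Subtracting $(h-z)_+\mathrm{Id}$ from $\bS^0$ gives
\[
m(\bS^0)\le\tfrac12B\big(k(y)+k(bz^q)\big)+|\nu|\pi .
\]
We have $\int_Sk(y)\le\max_y\eta=h_R+O(\delta)$ and $\int_Sk(bz^q)\le C\eps^2$, because $q<1/2$. With $Bh_R=\delta j_+/\beta$, we conclude that
\[
\int_{S(\xi)}m(\bS^0)\le\delta\Big(\frac{j_+}{2\beta}+j_-+C\eps^2\Big)+O(\delta^2)\qquad\text{on }J,
\]
while $m(\bS^0)=0$ outside $J$. Here $C$ is independent of $\eps$, and the $O$-terms may depend on it.

The potential energy of $S(\xi)$ is $P(a)+O(\delta^2)$. Indeed, $S(\xi)$ arises from the flat section of the same area by moving an area $O(\delta)$ through a height $O(\delta)$. By Lemma~\ref{lem:prof} and \eqref{eq:gain}, the total
\[
e_*:=\int_{-\infty}^{\xi_+}\Big[\tfrac12aU^2+\int_{S(\xi)}\big(z-1+m(\bS^0)\big)-P(A(1))1_{\{\xi<0\}}\Big]d\xi
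\]
is at most $\delta(-\gamma+C\eps^2)+O(\delta^2)$. Choosing first $\eps$ and then $\delta$ small proves the next lemma.

\begin{lemma}\label{lem:neg}
For small $\eps$ and all sufficiently small $\delta$, we have $e_*<0$.
\end{lemma}

\subsection{An exact subsolution}

\begin{lemma}\label{lem:sub}
There are a smooth bounded field $v(\xi,y,z)$ and a symmetric tensor $\bS=\bS^0+O(1/t)$, continuous in $\Omega\setminus\{z=h\}$, with the following property. For $t>1$, the field $\bar u=(U,t^{-1}v)$ is divergence free in $\Omega$, and
\[
\partial_t1_\Omega+\dv(1_\Omega\bar u)=0,\qquad \partial_t(1_\Omega\bar u)+\dv\big(1_\Omega(\bar u\otimes\bar u+\bS)\big)=-1_\Omega e_3
\]
hold for test functions as in Definition~\ref{def:sol} that are supported in $t>1$.
\end{lemma}

\begin{proof}
The coordinates $\hat y=y/(bz^q)$ and $s=A(z)/2$ map $\Sigma$ onto $(-1,1)\times(0,\infty)$ and preserve area. As vector fields, $s\partial_s=V_0$ and $\partial_{\hat y}=(bz^q,0)$. For small $\delta$, the implicit function theorem gives $S(\xi)=\{s<\bar s(\xi,\hat y)\}$, with $\bar s$ smooth and even in $\hat y$. Let $\chi(s)$ be smooth, with $\chi=0$ near $s=0$ and $\chi=1$ for $s\ge A(h_0)/2$.

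\emph{Step 1: Velocity.} Put $G=\int_{-1}^{\hat y}\big((U-\xi)\partial_\xi\bar s+U'\bar s\big)$. By \eqref{eq:bal}, $G$ vanishes at $\hat y=\pm1$. It is odd in $\hat y$ and vanishes for $\xi\notin J$. The field
\[
v=-U'V_0-\frac{d\chi}{ds}\,G\,\partial_{\hat y}+\chi\,(\partial_{\hat y}G)\,\partial_s
\]
is tangent and has $\dv_\perp v=-U'$. On the free surface it equals $(U-\xi)(\partial_\xi\bar s)\,\partial_s$, which is the kinematic condition. This proves the continuity equation. The acceleration is
\[
\partial_t\bar u+\bar u\cdot\nabla\bar u=\big(t^{-1}(U-\xi)U',\ t^{-2}g\big),\qquad g=-v+(U-\xi)\partial_\xi v+v\cdot\nabla_\perp v,
\]
and $g$ is bounded and continuous.

\emph{Step 2: Axial momentum.} Let
\[
f=(U-\xi)U'+\partial_\xi\bS^0_{11}=(U-\xi)U'+h'1_{\{z<h\}}+\nu'\pi .
\]
By \eqref{eq:bal} we have $\int_{S(\xi)}f=0$, and $f=0$ for $\xi\notin J$. Put $\bar f=\int_0^{\bar s}f\,ds$ and
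\[
\tau=-\frac{d\chi}{ds}\Big(\int_{-1}^{\hat y}\bar f\Big)\partial_{\hat y}+\Big(\chi\bar f-\int_0^sf\Big)\partial_s .
\]
This field is tangent, vanishes on the free surface, and satisfies $\dv_\perp\tau=-f$. Near $s=0$ it equals $-((U-\xi)U'+h')V_0$. It is Lipschitz continuous in $(\xi,y,z)$, and $\partial_\xi\tau$ is continuous for $z\ne h$.

\emph{Step 3: Transverse momentum.} Write $g+\partial_\xi\tau=(F_2,F_3)$. This field is bounded, $F_2$ is odd in $y$, and $F_3$ is even in $y$. Define
\[
T_3(y,z)=\int_z^{\eta}F_3(y,z')\,dz',\qquad T_2(y,z)=\int_y^{Y}F_2(y',z)\,dy'+T_3(Y,z).
\]
By symmetry, $\diag(T_2,T_3)$ is admissible. It is bounded, continuous for $z\ne h$, and has divergence $-(F_2,F_3)$. Regarding $\tau$ as a vector in $\RR^3$, we set
\[
\bS=\bS^0+t^{-1}(e_1\otimes\tau+\tau\otimes e_1)+t^{-2}\diag(0,T_2,T_3).
\]
Since $\partial_x=t^{-1}\partial_\xi$, we obtain $\partial_t\bar u+\bar u\cdot\nabla\bar u+\dv\bS=-e_3$ in $\Omega$. No boundary terms arise, because $\bS^0_{11}$ and $\tau$ vanish on the free surface, $\tau$ is tangent, and the transverse block is admissible. At the front $\xi=\xi_+$, all fields stay bounded and the area tends to zero.
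\end{proof}

\subsection{From subsolutions to weak solutions}

We use the oscillatory lemma of De Lellis and Sz\'ekelyhidi \cite{DeLellisSzekelyhidi} in its version for continuous coefficients \cite{DonatelliFeireislMarcati}; see also \cite[Section~3]{AbbatielloFeireisl}.

\begin{lemma}\label{lem:osc}
Let $K\subset\RR\times\RR^3$ be a bounded open box. Let a vector field $v$ and a symmetric tensor $\bT$ be continuous on $\overline K$, with $\bT>v\otimes v$. Then there are vector fields $w_n$ and symmetric trace-free tensors $W_n$ in $C_c^\infty(K)$ such that
\[
\dv w_n=0,\qquad\partial_tw_n+\dv W_n=0,\qquad \bT+W_n>(v+w_n)\otimes(v+w_n).
\]
Moreover, $w_n\rightharpoonup0$ in $L^2(K)$ and $\liminf\|w_n\|_{L^2}^2\ge c\int_K(\tr\bT-|v|^2)^2$, where $c>0$ depends only on $\sup\tr\bT$.
\end{lemma}

Let us iterate this lemma, starting from $(v_1,\bT_1)=(v,\bT)$. In step $i$ we add a pair $(w_n,W_n)$ such that $\|w_n\|^2\ge\frac c2\int(\tr\bT-|v_i|^2)^2$ and $|(w_n,v_l)_{L^2}|\le2^{-i}$ for all $l\le i$. Since $|v_i|^2\le\tr\bT_i=\tr\bT$, the norms $\|v_i\|$ converge. By the almost orthogonality, $v_i$ then converges in $L^2(K)$ to some $u$, and $\tr(\bT_i-v_i\otimes v_i)\to0$. Hence $\bT_i\to u\otimes u$. The limit satisfies $|u|^2=\tr\bT$ and, in the sense of distributions on $\RR^4$,
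\begin{equation}\label{eq:ci}
\dv\big(1_K(u-v)\big)=0,\qquad\partial_t\big(1_K(u-v)\big)+\dv\big(1_K(u\otimes u-\bT)\big)=0 .
\end{equation}

\begin{theorem}\label{thm:sharp}
Let $0\le q<1/2$. Then there is a weak solution with data of finite energy whose free surface is a graph, whose height, velocity and pressure are uniformly bounded, and which satisfies
\[
E(\rho,u)(t)=E(\rho_0,u_0)=0\quad\text{for }t>0,\qquad\lim_{t\to\infty}\frac1t\int_{\{x>0\}}\rho(t)<Q_R .
\]
\end{theorem}

\begin{proof}
Let $\rho=1_\Omega$. By Lemmas~\ref{lem:neg} and \ref{lem:sub},
\[
E(\rho,\bar u)+\int\rho\,m(\bS)=e_*t+O(1),
\]
which is negative for $t\ge t_0$, with $t_0$ large. For $x/t\le\xi_0$ the liquid is at rest and $\bS=(1-z)\mathrm{Id}$; there we put $u=0$ and $p=1-z$. On the open set
\[
\cO=\Omega\cap\{t>t_0,\ x/t>\xi_0,\ z\ne h\}
\]
we put $p=\lambda_{\min}(\bS)-\Lambda(t)$ and $\fR=\bS-p\,\mathrm{Id}$. Then $\frac12\tr\fR=m(\bS)+\frac32\Lambda$. The time slices of $\cO$ have volume proportional to $t$. There is therefore a bounded continuous function $\Lambda>0$ for which $E(\rho,\bar u)+\frac12\int\tr\fR=0$.

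Up to a null set, $\cO$ is a countable union of disjoint open boxes with closure in $\cO$. In each of them we apply the iteration above to $v=\bar u$ and $\bT=\bar u\otimes\bar u+\fR$. This defines a bounded velocity $u$ with $|u|^2=|\bar u|^2+\tr\fR$ in $\cO$. Adding the identities \eqref{eq:ci} to those of Lemma~\ref{lem:sub} shows that $(\rho,u,p)$, extended by zero outside $\Omega$, solves \eqref{eq:e1}--\eqref{eq:e2} for $t>t_0$. Its energy vanishes for almost every $t$.

By the momentum equation, $\rho u$ has a representative that is weakly continuous in time. We take as the new initial time any $t_1>t_0$ at which this representative has zero energy. The statement on the discharge is \eqref{eq:less}.
\end{proof}

\begin{remark}
The initial state in Theorem~\ref{thm:sharp} has the same energy as $(\rho_*,0)$ and agrees with it outside a bounded set, but it is not at rest. Only the total energy is controlled; we make no claim about a local energy inequality.
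\end{remark}

\section{Summary}

Among channels with convex power-law sections, Ritter's solution attracts all dissipative Euler flows of finite energy exactly when $q\ge1/2$. The threshold is set by the vertical compression in the rarefaction wave. For $q<1/2$, this compression can sustain enough vertical motion to lower the discharge permanently. In the rectangular channel, bounded planar potential flows cannot use this mechanism. It remains open whether such potential flows exist globally, and whether \eqref{eq:law} can fail for a solution that starts exactly from rest.

\appendix

\section{Existence of dissipative solutions}\label{sec:app}

We prove Theorem~\ref{thm:ex} by a Galerkin method in which the constraint $\rho\le1$ is penalized.

\subsection{Approximation}

Let $\theta(x)$ be smooth and non-decreasing, with $\theta=0$ for $x\le-1$ and $\theta=1$ for $x\ge0$. The tangent field $V_1=(0,(1+\Gamma)^{-1/2}V_0)$ is bounded together with its derivatives, and $\dv V_1\ge(1+\Gamma)^{-3/2}$. Let the sequence $(\varphi_i)$ consist of the fields $\theta(x+k)V_1$, $k\in\mathbb N$, and, for each ball of integer radius about the origin, of a countable $C^1$-dense subset of the smooth tangent fields supported in that ball.

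Choose $R_n\ge n$ such that $\varphi_1,\dots,\varphi_n$ vanish for $x\le-R_n$, and let $K_n=D\cap\{|x|\le R_n,\ z\le R_n\}$. Put $P_n(\rho)=R_n^4(\rho-1)_+^3$ and $p_n=\rho P_n'-P_n\ge0$. We seek $u=\sum_{i\le n}a_i(t)\varphi_i$ and a solution $\rho$ of \eqref{eq:e1} such that
\begin{equation}\label{eq:gal}
\frac{d}{dt}\Big(\int\rho u\cdot\varphi_i+\frac{a_i}n\Big)=\int\rho u\otimes u:\nabla\varphi_i+p_n(\rho)\dv\varphi_i-\rho\varphi_i\cdot e_3,\qquad i\le n .
\end{equation}
Initially, $\rho=\rho_0$ in $K_n$ and $\rho=\rho_*$ elsewhere, and the bracket equals $\int_{K_n}\rho_0u_0\cdot\varphi_i$.

The flow of $u$ preserves $D$ and fixes $\{x\le-R_n\}$. In terms of this flow, regarded as a $C^1$ map on $\overline{K_n}$, and of the vector $a$, the system is an ordinary differential equation with locally Lipschitz right-hand side. Multiplying \eqref{eq:gal} by $a_i$ and summing shows that
\[
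E(\rho,u)+\frac{|a|^2}{2n}+\int P_n(\rho)
\]
is conserved. By the Cauchy--Schwarz inequality, its initial value is at most $E(\rho_0,u_0)+o(1)$ as $n\to\infty$.

\subsection{Uniform bounds}

We have
\[
E\ge N-2\int_{\{x>0\}}\rho-2\int_{\{-R_n<x<0,\ z<1\}}(\rho-1)_+,\qquad 2(\rho-1)_+\le\tfrac12P_n(\rho)+CR_n^{-2}.
\]
It follows that
\begin{equation}\label{eq:apri}
N(\rho,u)+\frac{|a|^2}{2n}+\frac12\int P_n(\rho)\le E(\rho_0,u_0)+o(1)+2\int_{\{x>0\}}\rho .
\end{equation}
On the other hand,
\[
\frac{d}{dt}\int\rho\theta\le C\int_{\{-1<x<0\}}\rho|u|\le C\Big(1+N(\rho,u)+\int P_n(\rho)\Big).
\]
By Gronwall's lemma, the left-hand side of \eqref{eq:apri} is bounded on bounded time intervals, uniformly in $n$. In particular, the approximate solutions are global. For $n$ large in terms of $k$, equation \eqref{eq:gal} for the field $\theta(x+k)V_1$ gives
\[
\int_0^L\!\!\int_{\{x\ge-k,\ z\le L\}}p_n(\rho)\le C_Lk .
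\]
Testing \eqref{eq:e1} with $\theta(x/R-2)$ shows that $\int_{\{x>2R\}}\rho\le\int_{\{x>R\}}\rho_0+C_L/R$ for $t\le L$. Together with the bound on $N$, this makes the mass in $\{x>0\}$ uniformly tight.

\subsection{Passage to the limit}

Along a subsequence, $\rho$ and $\rho u$ converge weakly in $L^3_{\mathrm{loc}}$ and $L^{3/2}_{\mathrm{loc}}$, while $\rho u\otimes u$ and $p_n(\rho)$ converge weakly-$*$ as measures. The bound on $P_n$ gives $0\le\rho\le1$ in the limit. For every vector $e$, the function $(\rho,m)\mapsto(m\cdot e)^2/\rho$ is convex and lower semi-continuous. Hence the limit of the momentum has the form $\rho u$, and the limit of the momentum flux is $\rho u\otimes u+\fR$ with $\fR\ge0$.

Since $a_i/n=O(n^{-1/2})$, the equations of Definition~\ref{def:sol} follow from \eqref{eq:e1} and \eqref{eq:gal} by density. Finally, we integrate \eqref{eq:apri} over an arbitrary time interval and pass to the limit, using lower semi-continuity on the left and tightness on the right. This gives the energy inequality and the remaining bounds. \qed

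\end{document}
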